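\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{deligne}{Deligne}
\newtheorem*{schmid}{Schmid}
\newtheorem*{ck}{Cattani-Kaplan}
\newtheorem*{chevalley}{Chevalley}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vf}{\varphi}
\newcommand{\Fs}{F_{\mathrm{split}}}
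\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Boundary components: a short proof]
{A short proof of the Kerr-Pearlstein theorem on boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Pearlstein determined the Mumford-Tate group of a boundary
component of a Hodge domain, and showed that the component is
homogeneous. We give a short proof of their theorem which treats
nilpotent cones of all ranks together. It rests on a system of linear
equations, the convexity of a Hodge norm, and one open-orbit argument.
\end{abstract}
\maketitle

\section{Introduction}

Near a point of degeneration, a period map is approximated by a
nilpotent orbit, and this orbit carries a limit mixed Hodge structure
\cite{Sc}. The nilpotent orbits with a given monodromy cone $\sigma$
form a space $B(\sigma)$, and quotients of these spaces are the strata
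which Kato and Usui \cite{KU} add at infinity. When the period map takes
values in a Mumford-Tate domain \cite{GGK}, one would like to know which
symmetries the limit mixed Hodge structures have in common.

Kerr and Pearlstein \cite{KP} answered this question, and used the
answer to fiber $B(\sigma)$ over a smaller Mumford-Tate domain. Their
description is applied, for instance, in \cite{KR}, \cite{DKP} and
\cite[\S2.3]{Dg}. They prove it first for a ray and then adapt the proof
to a general cone. A referee's shortcut for one inclusion, in rank one,
is recorded in \cite[Rem.~4.4]{KP}.\footnote{Numbered references to
\cite{KP} follow the arXiv version.} We know of no other proof of the
whole theorem, and the aim of this note is to supply a simpler one.

\section*{Summary of Results}

Let $D$ be a Hodge domain for the group $M$, let $\sigma$ be a rational
nilpotent cone, and let $X$ be a connected component of the set of flags
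generating $\sigma$-nilpotent orbits. The full statement is
Theorem~\ref{main}, which comprises \cite[Thm.~5.2]{KP} with all its
supplements and contains the rank-one case \cite[Thm.~2.9]{KP}. In
outline it reads:

\begin{thm*}[Kerr-Pearlstein]
The Mumford-Tate group of a very general point of $X$ is $U\rtimes G$,
where $U$ is the unipotent radical of the centralizer of $\sigma$, and
$G$ is the Mumford-Tate group of the associated graded Hodge structure.
The group $U(\CC)\rtimes G(\RR)^+$ acts transitively on $X$.
\end{thm*}

The proof has three main steps.
\begin{enumerate}
\item The gradings of the weight filtration which put $\sigma$ in degree
$-2$ are the solutions of rational linear equations. Hence there is a
rational one, and $U(\CC)$ carries each point of $X$ directly to a
$\QQ$-split flag.
\item The Hodge norm of an element of $Lie(U)$ is convex and bounded in
each variable of a nilpotent orbit, and tends to zero on the diagonal.
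It therefore tends to zero uniformly, and so $U(\CC)$ preserves $X$.
\item The orbits of $U(\CC)\rtimes G(\RR)^+$ in $X$ are open.
\end{enumerate}
By (1) and (2), the Hodge tensors common to all points of $X$ span the
invariants of $U\rtimes G$, and this identifies the Mumford-Tate group.

Several tools of the original proof are thereby avoided. Step (1)
replaces the theorems of Jacobson-Morozov and Kostant, their rational
refinement, the horizontal $SL_2$ attached to an $\RR$-split orbit, and
Deligne's $\delta$-splitting. Step (2) replaces the theorem that
polarized mixed Hodge structures generate nilpotent orbits
\cite[Cor.~3.13, Prop.~4.66]{CKS}. Step (3) needs no tangent space to the
$\RR$-split locus. We also do without the mixed Lefschetz theorem
\cite{Ca} and the structure theory of mixed Mumford-Tate groups
\cite{An}. The one input added in exchange is Schmid's one-variable norm
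estimate.

\section*{Hodge domains and nilpotent orbits}

Throughout we fix:
\begin{itemize}
\item a connected adjoint semisimple $\QQ$-group $M$, with Lie algebra
$\fm$ and an invariant rational symmetric form $B$;
\item a Hodge domain $D$ for $M$, that is, the $M(\RR)^+$-orbit of a
$B$-polarized Hodge structure of weight zero on $\fm$ given by a
homomorphism from the circle group $\UU$ to $M_\RR$;
\item the compact dual $\check D$, an $M(\CC)$-orbit of flags in which
$D$ is open;
\item commuting nilpotent elements $N_1,\dots,N_s\in\fm$, the cone
$\sigma=\sum\QQ_{\geq0}N_j$, and $N:=N_1+\dots+N_s$.
\end{itemize}
We identify $M$ with $Aut(\fm)^\circ$ and $\fm$ with its algebra of
derivations. Thus elements of $\fm$ are also operators on $\fm$; the
action of $M$ is written $g.x$. A point $F\in D$ with Weil operator $C$
gives the inner product $\langle v,w\rangle=B(Cv,\bar w)$ on $\fm_\CC$,
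with norm $\|\cdot\|_F$.

Let $\tilde B(\sigma)$ be the set of $F\in\check D$ such that
\[
N_jF^p\subseteq F^{p-1}\ \ (\forall j,p),\qquad
e^{\sum\tau_jN_j}F\in D\ \text{ when all }\Im(\tau_j)\gg0.
\]
Since $e^{\RR N_j}$ preserves $D$, the second condition need only be
tested for purely imaginary $\tau_j$. We write $\tilde B(n)$ when the
cone has a single generator $n$. The boundary component $B(\sigma)$ is
the quotient of $\tilde B(\sigma)$ by the connected group
$\exp(\sum\CC N_j)$.

A nilpotent $n\in\fm$ has a monodromy weight filtration $W(n)$ on $\fm$,
centered at $0$ and unchanged by rescaling $n$. By linear algebra
\cite[\S1.6]{De1}, it is compatible with the bracket, and
\begin{equation}\label{ker}
\ker n\subseteq W(n)_0,\qquad \ker n\cap W(n)_{-1}=\ker n\cap\im n.
\end{equation}

\section*{Four classical theorems}

For a $\QQ$-vector space $V$ put
$T(V):=\bigoplus_{a,b}V^{\otimes a}\otimes\check V^{\otimes b}$. We shall
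quote the following results.

\begin{deligne}[{see \cite[\S2]{CKS}}]
A real mixed Hodge structure $(F,W)$ has a functorial bigrading
$I^{p,q}$, compatible with tensor products and duals, such that
$F^a=\bigoplus_{p\geq a}I^{p,q}$, $W_k=\bigoplus_{p+q\leq k}I^{p,q}$, and
$I^{p,q}$ maps isomorphically to the $(p,q)$-part of $Gr^W_{p+q}$. A real
vector lies in $I^{p,p}$ if and only if it lies in $F^p\cap W_{2p}$.
\end{deligne}

\begin{schmid}[{\cite[Thms.~6.16, 6.6]{Sc}}]
Let $n\in\fm$ be nilpotent and $F\in\tilde B(n)$.

\emph{(a)} The pair $(F,W(n))$ is a mixed Hodge structure, and for
$k\geq0$ the form $B(\cdot,n^k\cdot)$ polarizes
$\ker(n^{k+1})\subseteq Gr_k^{W(n)}\fm$.

\emph{(b)} If $x\in W(n)_k\fm_\CC$, then $\|x\|^2_{e^{itn}F}=O(t^k)$ as
$t\to+\infty$.
\end{schmid}

\begin{ck}[{\cite[Thm.~3.3]{CK1}}]
If $\tilde B(\sigma)\neq\emptyset$, then $W(n)$ is the same for all
$n\in\sum\QQ_{>0}N_j$.
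\end{ck}

\begin{chevalley}[{see \cite[Prop.~3.1]{De2}}]
Every $\QQ$-subgroup of $GL(V)$ is the stabilizer of a rational line in
a finite direct sum of spaces $V^{\otimes a}\otimes\check V^{\otimes b}$.
\end{chevalley}

\section*{Concluding remarks}

In \cite{KP}, passage to connected components is left implicit; here it
is written out. Reductive groups need not be connected. The
\emph{$\QQ$-closure} of a collection of subgroups or homomorphisms is the
smallest $\QQ$-algebraic group containing them or their images. As in
\cite{KP}, a \emph{Hodge tensor} is a rational element of
$I^{p,p}T(V)$ for some $p$. The \emph{Mumford-Tate group} of a set of
mixed Hodge structures on $V$ consists of all elements of $GL(V)$ which
fix their common Hodge tensors.

No result of \cite{KP} is used below, but several ideas are borrowed.
The open-orbit strategy, and an infinitesimal form of the degree count in
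Lemma~\ref{orbit}, come from \cite[Lemma~3.4]{KP}; the exact form of that
count is familiar from the local normal form of period maps \cite{CK2}.
That differences of gradings fill out $Lie(U)$ is observed in
\cite[\S4]{KP}, and testing $U$ against common Hodge tensors is the
referee's idea mentioned above. Lemma~\ref{gradings} adapts the usual
conjugacy of gradings \cite[\S2]{CKS}. The convexity in Lemma~\ref{stable}
is an instance of the subharmonicity of norms of flat sections, which
Sabbah and Schnell \cite[\S6.1]{SS} exploit in one variable; the decay
deduced from it also follows from the several-variable estimates of
\cite{CKS,Ka}. Lemma~\ref{chev} and the proof of reductivity are standard
arguments, as in \cite[\S3]{De2}.

\section{Boundary components}

Assume $\tilde B(\sigma)\neq\emptyset$, and write:
\begin{itemize}
\item $X$ for a connected component of $\tilde B(\sigma)$, and $W:=W(N)$;
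\item $Z\leq M$ for the centralizer of $\sigma$, with Lie algebra
$\fz=\bigcap_j\ker N_j$;
\item $\tilde Z\leq M$ for the group which multiplies all $N_j$ by a
common scalar;
\item $\fu:=\fz\cap\im N$ and $U:=\exp\fu$;
\item $W_{-k}K:=\{g\in K\mid(g-1)W_i\subseteq W_{i-k}\ (\forall i)\}$,
for $K\leq M$ and $k\geq0$;
\item $P_k:=\bigcap_j\ker(N_jN^k)\subseteq Gr^W_k\fm$, and
$P:=\bigoplus_{k\geq0}P_k$.
\end{itemize}
The last definition makes sense because $N_j=(N+N_j)-N$ maps $W_k$ into
$W_{k-2}$, by the theorem of Cattani and Kaplan.

Each $F\in X$ gives a mixed Hodge structure $(F,W)$ on $\fm$. For this
structure the bracket is a morphism, and each $N_j$ has bidegree
$(-1,-1)$. Hence the \emph{Deligne grading} $Y_F$, which acts by $p+q$ on
$I^{p,q}=I_F^{p,q}$, belongs to $\fm_\CC$ and satisfies
$[Y_F,N_j]=-2N_j$. One calls $F$ \emph{$\QQ$-split}
[resp.~\emph{$\RR$-split}] if $Y_F$ is rational [resp.~real]; the
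$\RR$-split points form a subset $X^\RR$. Let $\vf_F$ denote the real
action of $\UU$ on $Gr^W\fm$ by $z^{p-q}$ on the $(p,q)$-part.

As $\ad:\fm\to End(\fm)$ is injective and respects the bigradings, $x$
lies in $W_k$ exactly when $xW_i\subseteq W_{i+k}$ for all $i$, and
similarly for $F$. So for $k\geq1$ the unipotent group $W_{-k}Z$ has Lie
algebra $\fz\cap W_{-k}$. With \eqref{ker}, this gives
\begin{equation}\label{WZ}
W_{-k}Z=\exp(\fz\cap W_{-k}),\qquad \fu=\fz\cap W_{-1},\qquad U=W_{-1}Z.
\end{equation}
In particular $U$ is a normal subgroup of $\tilde Z$, and
$Z/U\leq GL(Gr^W\fm)$.

\begin{defn}\label{defMT}
Let $M_X\leq GL(\fm)$ be the Mumford-Tate group of
$\{(F,W)\}_{F\in X}$. The \emph{full} group $\tilde M_X$ consists of the
$g\in GL(\fm)$ which scale the common Hodge tensors: for some $c\neq0$
and all $p$, those of type $(p,p)$ are multiplied by
$c^p$.\footnote{The type of a nonzero Hodge tensor is determined by its
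position in $W$, so it does not depend on $F$.}
\end{defn}

\begin{thm}[Kerr-Pearlstein]\label{main}
With the above notation:\footnote{In \cite{KP} the groups $M_X$, $U$, $L$,
$G$ are called $M_{B(\sigma)}$, $M_\sigma$, $G_\sigma$, $G_{B(\sigma)}$,
and $\vf_F$ is called $\vf_{\mathrm{split}}$. See also
Remark~\ref{compare}.}

\smallskip
\emph{(A)} $M_X\leq Z$ and $\tilde M_X\leq\tilde Z$.

\smallskip
\emph{(B)} $W_{-1}M_X=U$ is the unipotent radical of each of these four
groups. For $k\geq1$, the exponential induces an isomorphism of abelian
groups $Gr^W_{-k}\fu_\CC\to Gr^W_{-k}U(\CC)$.

\smallskip
\emph{(C)} The $\vf_F$, for $F\in X$, form one
$(Z/U)(\RR)^+$-conjugacy class, whose $\QQ$-closure is $M_X/U$. The
action of $Z/U$ on $P$ is faithful, and identifies $M_X/U$ with the
Mumford-Tate group of the polarized Hodge structures induced on $P$ by
the points of $X$.

\smallskip
\emph{(D)} $X$ has a $\QQ$-split point. Let $Y$ be the Deligne grading of
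any such point, and let $G,L,\tilde G,\tilde L$ be its stabilizers in
$M_X,Z,\tilde M_X,\tilde Z$. These are reductive $\QQ$-groups, and
\[
M_X=U\rtimes G\leq U\rtimes L=Z,\qquad
\tilde M_X=U\rtimes\tilde G\leq U\rtimes\tilde L=\tilde Z.
\]
Their Lie algebras satisfy $\tilde\fg=\fg+\QQ Y$ and
$\tilde\fl=\fl+\QQ Y$.

\smallskip
\emph{(E)} $U(\CC)\rtimes G(\RR)^+$ acts transitively on $X$, and
$M_X(\RR)^+$ acts transitively on $X^\RR$.

\smallskip
\emph{(F)} For $F$ outside a countable union of proper real-analytic
subsets of the manifold $X$, the Mumford-Tate group of $(F,W)$ is $M_X$,
and that of its associated graded is $M_X/U$.
\end{thm}

\section{Four lemmas}

Consider the set of gradings of $W$ adapted to the cone,
\[
\cY:=\left\{y\in\fm_\CC\ \middle|\
(y-k)W_k\subseteq W_{k-1}\ (\forall k),\ \
[y,N_j]=-2N_j\ (\forall j)\right\}.
\]
It contains every $Y_F$, and $\tilde Z(\CC)$ acts on it.

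\begin{lem}\label{gradings}
The set $\cY$ has a rational point $Y$, and $\cY=Y+\fu_\CC$. The group
$U(\CC)$ acts simply transitively on $\cY$, as does $U(\RR)$ on
$Y+\fu_\RR$.
\end{lem}

\begin{proof}
The conditions defining $\cY$ are inhomogeneous linear equations over
$\QQ$. They have a complex solution $Y_F$, hence a rational one. The
corresponding homogeneous equations define $\fz\cap W_{-1}=\fu$.

The eigenspaces of $y\in\cY$ split $W$, and so give an isomorphism
$\pi_y:\fm_\CC\to Gr^W\fm_\CC$. It respects brackets, since $y$ is a
derivation, and it sends $N_j$ to its class in $Gr^W_{-2}$. For
$y,y'\in\cY$, the map $u=\pi_{y'}^{-1}\pi_y$ is the only linear map which
induces the identity on $Gr^W$ and conjugates $y$ to $y'$. It is a
unipotent automorphism of $\fm_\CC$ fixing each $N_j$, so $u\in U(\CC)$
by \eqref{WZ}. If $y$ and $y'$ are real, so is $u$.
\end{proof}

Fix any rational $Y\in\cY$, with eigenspaces $E(k)$, and use $\pi_Y$ to
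identify $\fm$ with $Gr^W\fm$. Let $L$ and $\tilde L$ be the stabilizers
of $Y$ in $Z$ and $\tilde Z$. Let $\lambda:\Gm\to\tilde L$ be the central
rational cocharacter with $\lambda(a)=a^k$ on $E(k)$. Simple transitivity,
and the relations $\lambda(a).N_j=a^{-2}N_j$, yield
\begin{equation}\label{levi}
Z=U\rtimes L,\qquad\tilde Z=U\rtimes\tilde L,\qquad
\tilde L=\lambda(\Gm)L.
\end{equation}

For $F\in X$, let $u_F\in U(\CC)$ carry $Y_F$ to $Y$, and put
$\Fs:=u_FF$. By construction, $u_F$ maps $I_F^{p,q}$ onto the
$(p,q)$-part of $E(p+q)=Gr^W_{p+q}\fm$. So $(\Fs,W)$ is just the
associated graded of $(F,W)$, and
\begin{equation}\label{split}
I^{p,q}_{\Fs}=u_FI^{p,q}_F,\qquad Y_{\Fs}=Y.
\end{equation}
The circle $\vf_F$ now acts on $\fm_\RR$, by automorphisms commuting with
$Y$ and the $N_j$. It therefore takes values in $L$, and we define
\[
G:=\text{the $\QQ$-closure of }\{\vf_F\}_{F\in X}\ \leq L.
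\]
That this is the group $G$ of the theorem will be seen in \S\ref{proof}.

The group $Z(\RR)^+$ preserves $X$, since it is connected and preserves
$D$ and each $N_j$. For $U(\CC)$, an argument is required.

\begin{lem}\label{stable}
The group $U(\CC)$ preserves $X$. In particular, $\Fs\in X$ for every
$F\in X$.
\end{lem}

\begin{proof}
Let $F\in X$ and $x\in\fu_\CC$. Choose $c$ so that
$F_t:=e^{i\sum t_jN_j}F$ lies in $D$ for $t\in(c,\infty)^s$, and set
$h(t):=\|x\|^2_{F_t}$. As $e^x$ commutes with the $N_j$ and $U(\CC)$ is
connected, we need only show that $e^xF_t\in D$ for $\min_jt_j\gg0$.

Since $D$ is open, given $F'\in D$ there is an $\epsilon>0$ such that
$e^vF'\in D$ for all $v\in\fm_\CC$ with $\|v\|_{F'}<\epsilon$. By
homogeneity, the same $\epsilon$ serves for every $F'\in D$. So it is
enough to prove that $h(t)\to0$ as $\min_jt_j\to\infty$.

We first check that $h$ is convex in each $t_j$. Put $n:=N_j$, and let a
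prime denote $\partial/\partial t_j$. Being real and horizontal, $n$
decomposes at $F_t$ as $n_{-1}+n_0+n_1$, with $n_p=\overline{n_{-p}}$ of
type $(p,-p)$. The invariance of $B$ gives the adjoints
$n_{\pm1}^*=n_{\mp1}$ and $n_0^*=-n_0$. Let $\xi$ be the operator acting
by $p$ in type $(p,-p)$. Then
\[
A:=-i[\xi,n]=i(n_{-1}-n_1)
\]
is real, self-adjoint, and congruent to $in$ modulo $F_t^0$. To first
order, therefore, $F_t$ moves by the real one-parameter group generated by
$A$. Consequently
\[
\langle\cdot,\cdot\rangle'=-2\langle A\cdot,\cdot\rangle,\qquad
\xi'=[A,\xi]=\tfrac i2(n+n^*),\qquad A'=-i[\xi',n]=\tfrac12[n^*,n].
\]
Thus $h'=-2\langle Ax,x\rangle$, and because $nx=0$,
\[
h''=4\|Ax\|^2-\langle[n^*,n]x,x\rangle=4\|Ax\|^2+\|n^*x\|^2\geq0.
\]

Now apply part (b) of Schmid's theorem twice. We have
$F_t\in\tilde B(N_j)$ and $x\in\ker N_j\subseteq W(N_j)_0$, so $h$ stays
bounded when $t_j\to\infty$ with the other variables fixed. Being convex,
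it is nonincreasing in each $t_j$. We also have $F\in\tilde B(N)$ and
$x\in W_{-1}$. Hence, with $m:=\min_jt_j$,
\[
h(t)\leq h(m,\dots,m)=O(1/m).\qedhere
\]
\end{proof}

\begin{lem}\label{orbit}
$X$ is a complex submanifold of $\check D$, on which
$U(\CC)\rtimes G(\RR)^+$ acts transitively.
\end{lem}

\begin{proof}
As $X$ is connected, it suffices to show that each orbit contains a
neighborhood in $X$ of one of its points $F$. We may take $F=\Fs$. Put
$\fq:=\bigoplus_{p<0}I^{p,q}$. This is a complement to the isotropy
algebra $F^0$, so $x\mapsto e^xF$ identifies a neighborhood of $0$ in
$\fq$ with a neighborhood of $F$ in $\check D$.

Suppose that $x\in\fq$ and $e^xF\in X$. By horizontality, the operator
\[
e^{-x}.N_j-N_j=-[x,N_j]+\tfrac12[x,[x,N_j]]-\cdots
\]
maps $F^p$ into $F^{p-1}$. But each term on the right lowers the first
index of the bigrading by at least $2$. So the operator vanishes, and
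since $x$ is nilpotent, $x\in\fz_\CC$. In our chart, then, $X$ lies in
the linear subspace $\fz_\CC\cap\fq$.

The differential of the orbit map is the projection
$\fu_\CC\oplus\fg_\RR\to\fq$ along $F^0$. By the submersion theorem, both
assertions will follow if its image contains $\fz_\CC\cap\fq$. That space
is spanned by elements $x\in\fz_\CC\cap I^{p,q}$ with $p<0$ and
$p+q\leq0$. If $p+q<0$, then $x\in\fu_\CC$ and we are done.

If $p+q=0$, then $x\in\fl_\CC$. Let $\phi\in\fg_\RR$ be the infinitesimal
generator of $\vf_F$. For $g\in L(\RR)^+$ we have
$g\vf_Fg^{-1}=\vf_{gF}$, so $g.\phi\in\fg_\RR$. Differentiating gives
$[\phi,\fl_\CC]\subseteq\fg_\CC$. Since $[\phi,x]=2ip\,x$, it follows that
$x\in\fg_\CC$. Finally $\bar x\in I^{-p,p}\subseteq F^0$, so $x$ is the
projection of $x+\bar x\in\fg_\RR$.
\end{proof}

The last lemma recovers a group from its invariants.

\begin{lem}\label{chev}
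\emph{(i)} Let $K\leq GL(V)$ be the $\QQ$-closure of a unipotent
$\QQ$-group together with a set of real homomorphisms $\UU\to GL(V_\RR)$.
Then $K$ is the pointwise stabilizer of $T(V)^K$.

\emph{(ii)} Given a set of Hodge structures on a graded $\QQ$-vector
space, each pure of weight $k$ in degree $k$, their Mumford-Tate group is
the $\QQ$-closure of their circle actions.
\end{lem}

\begin{proof}
By Chevalley's theorem, $K$ is the stabilizer of a rational line, on which
it acts by a rational character. Neither $\UU$ nor a unipotent group has a
nontrivial character defined over $\RR$, so this character is trivial.
Thus $K$ is the stabilizer of a vector, whose components lie in $T(V)^K$.
This proves (i).

In (ii), the $\QQ$-closure $K$ commutes with the grading, so $T(V)^K$ is
graded. A homogeneous rational tensor is Hodge exactly when the circle
fixes it. Hence the common Hodge tensors span $T(V)^K$, and (i) applies.
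\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}
\emph{The groups $M_X$ and $\tilde M_X$.} We claim that the Hodge tensors
common to all points of $X$ span $T(\fm)^{UG}$.

Let $\mathfrak t$ be a common Hodge tensor, of type $(p,p)$. For $F\in X$
and $u\in U(\RR)$, the point $u\Fs$ lies in $X$ and has Deligne grading
$u.Y$. By Lemma~\ref{gradings}, we get $y\mathfrak t=2p\,\mathfrak t$ for
every $y\in Y+\fu_\RR$. That is,
\begin{equation}\label{tensor}
Y\mathfrak t=2p\,\mathfrak t,\qquad\fu\,\mathfrak t=0.
\end{equation}
Moreover $\mathfrak t$ is Hodge for each $\Fs$, so each $\vf_F$ fixes it.
Hence $UG$ fixes $\mathfrak t$.

Conversely, $\lambda$ normalizes $UG$, so $T(\fm)^{UG}$ is spanned by
rational eigenvectors $\mathfrak t$ of $Y$. For any $F\in X$, such a
$\mathfrak t$ is fixed by $\vf_F$, and is therefore Hodge for $\Fs$. It is
also fixed by $u_F$, so by \eqref{split} it is Hodge for $F$.

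The claim and Lemma~\ref{chev}(i) give $M_X=UG$. By \eqref{tensor},
$\lambda(a)$ multiplies the common Hodge tensors of type $(p,p)$ by
$a^{2p}$, so $\tilde M_X=\lambda(\Gm)M_X$. In view of \eqref{levi},
\[
M_X=U\rtimes G,\qquad\tilde M_X=U\rtimes\tilde G,\qquad
\text{where }\tilde G=\lambda(\Gm)G,
\]
and $G,\tilde G$ are the stabilizers of $Y$ in these groups. The points
$\Fs\in X$ are $\QQ$-split, and $Y$ was an arbitrary rational point of
$\cY$. So we have proved (A), and all of (D) except reductivity.

\smallskip
\emph{Reductivity and \textup{(B)}.} Put
$\hat P_k:=E(k)\cap\ker N^{k+1}$, so that
$\fm=\bigoplus_{0\leq j\leq k}N^j\hat P_k$. Define a bilinear form $Q$ on
$\fm$ by making these summands orthogonal and setting
$Q(N^jv,N^jw):=B(v,N^kw)$ for $v,w\in\hat P_k$. This form is
$L$-invariant. By part (a) of Schmid's theorem, $C:=\vf_F(i)\in G(\RR)$
satisfies $Q(Cv,v)>0$ for real $v\neq0$. So if a rational subspace is
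stable under $G$ [resp.~$L$], its $Q$-orthogonal is a stable complement.
Thus $G$ and $L$ have a faithful semisimple representation, and are
reductive. As $\lambda$ is central, so are $\tilde G$ and $\tilde L$.

This finishes (D), and shows that $U$ is the unipotent radical of all four
groups. The rest of (B) follows from \eqref{WZ} and the Campbell-Hausdorff
formula, because $[W_{-k},W_{-k}]\subseteq W_{-k-1}$ for $k\geq1$.

\smallskip
\emph{Parts \textup{(E)} and \textup{(C)}.} Fix $F_0\in X$ with Deligne
grading $Y$. By Lemma~\ref{orbit}, which is the first half of (E), each
$F\in X$ has the form $ugF_0$ with $u\in U(\CC)$ and $g\in G(\RR)^+$.
Since $u$ acts trivially on $Gr^W$,
\begin{equation}\label{ug}
\Fs=gF_0,\qquad\vf_F=g\vf_{F_0}g^{-1}.
\end{equation}
If $F$ is $\RR$-split, then $u_F$ is real by Lemma~\ref{gradings}, and
$F=u_F^{-1}gF_0$ lies in $M_X(\RR)^+F_0$. As $M_X(\RR)^+$ preserves
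$X^\RR$, this completes (E).

By \eqref{ug}, the $\vf_F$ form one $G(\RR)^+$-conjugacy class. This set is
stable under the larger group $L(\RR)^+\cong(Z/U)(\RR)^+$, so it is also
one class under that group. Its $\QQ$-closure is $G\cong M_X/U$ by
definition.

The maps $N^k:P_k\to\fz\cap E(-k)$ add up to an isomorphism $P\cong\fz$ of
$L$-modules. Suppose that $g\in L(\CC)$ acts trivially on $\fz_\CC$. Each
eigenspace of $g$ in $\fm_\CC$ is stable under the commuting nilpotent
operators $N_j$, and so meets their common kernel $\fz_\CC$ nontrivially.
Hence $g$ is unipotent. The kernel of the action on $P$ is thus a normal
unipotent subgroup of the reductive group $L$, and is trivial. For each
$F$, the space $P_k$ is a Hodge substructure of $\hat P_k$, and so is
polarized by $Q$. Applying Lemma~\ref{chev}(ii) to $P$ completes (C).

\smallskip
\emph{Part \textup{(F)}.} The map $F\mapsto\Fs$ is real-analytic, by
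\eqref{ug}. So for each $p$ and each rational
$\mathfrak t\in W_{2p}T(\fm)$, the conditions $\mathfrak t\in F^p$ and
$\mathfrak t\in\Fs^p$ define two closed real-analytic subsets of $X$.
There are countably many such subsets; let $F$ avoid all the proper ones.
Then the Hodge tensors of $F$ are common to all points of $X$, and those
of $\Fs$ are common to all their associated gradeds. The two Mumford-Tate
groups are therefore $M_X$ and, by Lemma~\ref{chev}(ii), $G$.
\end{proof}

\begin{rem}\label{compare}
The other descriptions of these groups in \cite{KP} can be read off from
the proof.

(a) Only $\RR$-split points were used to show that $UG$ fixes the common
Hodge tensors. So $X^\RR$ and $X$ have the same Mumford-Tate group.

(b) Let $\tilde\vf_F(z,w)$ act by $z^pw^q$ on $I_F^{p,q}$, and let $K$ be
the $\QQ$-closure of the $\tilde\vf_F$, $F\in X$. Then $K\leq\tilde M_X$
by Definition~\ref{defMT}. The points $u\Fs$ with $u\in U(\RR)$ show that
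$K$ contains $\lambda(\Gm)$ and $G$, and that $Lie(K)_\RR$ contains
$Y+\fu_\RR$. Hence $K=\tilde M_X$.

(c) In \cite[(4.3)]{KP}, the algebra $\fg$ appears as the smallest
rational Lie algebra $\mathfrak a$ whose complexification contains
$(\ad\gamma)^k\phi$ for all $\gamma\in\fl_\RR$ and $k\geq0$, where $\phi$
generates $\vf_{F_0}$. By analyticity these elements have the same span as
the orbit $L(\RR)^+.\phi$. So $\mathfrak a_\CC$ is generated by the
$Aut(\CC)$-conjugates of the elements of that orbit, each of which spans
the Lie algebra of a torus. It follows that $\mathfrak a$ is algebraic
\cite[\S7]{Bo}, and then $\mathfrak a=\fg$ by (C).
\end{rem}

\begin{thebibliography}{GGK}

\bibitem[An]{An} Y. Andr\'e, \emph{Mumford-Tate groups of mixed Hodge
structures and the theorem of the fixed part}, Compositio Math. 82 (1992),
1--24.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed.,
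Graduate Texts in Math. 126, Springer, 1991.

\bibitem[Ca]{Ca} E. Cattani, \emph{Mixed Lefschetz theorems and
Hodge-Riemann bilinear relations}, Int. Math. Res. Not. (2008).

\bibitem[CK1]{CK1} E. Cattani and A. Kaplan, \emph{Polarized mixed Hodge
structures and the local monodromy of a variation of Hodge structure},
Invent. Math. 67 (1982), 101--115.

\bibitem[CK2]{CK2} E. Cattani and A. Kaplan, \emph{Degenerating variations
of Hodge structure}, Ast\'erisque 179--180 (1989), 67--96.

\bibitem[CKS]{CKS} E. Cattani, A. Kaplan and W. Schmid,
\emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986),
457--535.

\bibitem[DKP]{DKP} G. da Silva Jr., M. Kerr and G. Pearlstein,
\emph{Arithmetic of degenerating principal variations of Hodge structure:
examples arising from mirror symmetry and middle convolution},
arXiv:1407.4102.

\bibitem[De1]{De1} P. Deligne, \emph{La conjecture de Weil, II}, Publ.
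Math. IH\'ES 52 (1980), 137--252.

\bibitem[De2]{De2} P. Deligne, \emph{Hodge cycles on abelian varieties}
(notes by J. Milne), in Lecture Notes in Math. 900, Springer, 1982,
9--100.

\bibitem[Dg]{Dg} H. Deng, \emph{Definability of Kato-Usui spaces and
extended period maps}, arXiv:2612.47803.

\bibitem[GGK]{GGK} M. Green, P. Griffiths and M. Kerr, \emph{Mumford-Tate
groups and domains: their geometry and arithmetic}, Ann. of Math. Studies
183, Princeton Univ. Press, 2012.

\bibitem[Ka]{Ka} M. Kashiwara, \emph{The asymptotic behavior of a
variation of polarized Hodge structure}, Publ. RIMS 21 (1985), 853--875.

\bibitem[KU]{KU} K. Kato and S. Usui, \emph{Classifying spaces of
degenerating polarized Hodge structures}, Ann. of Math. Studies 169,
Princeton Univ. Press, 2009.

\bibitem[KP]{KP} M. Kerr and G. Pearlstein, \emph{Boundary components of
Mumford-Tate domains}, Duke Math. J. 165 (2016), 661--721;
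arXiv:1210.5301.

\bibitem[KR]{KR} M. Kerr and C. Robles, \emph{Variations of Hodge
structure and orbits in flag varieties}, arXiv:1407.4507.

\bibitem[SS]{SS} C. Sabbah and C. Schnell, \emph{Degenerating complex
variations of Hodge structure in dimension one}, arXiv:2206.08166.

\bibitem[Sc]{Sc} W. Schmid, \emph{Variation of Hodge structure: the
singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\end{thebibliography}

\end{document}
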